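\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\bf R}}
\newcommand{\Sn}{{\bf S}^n}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ft}{\tilde f}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Complete convex hypersurfaces with given Gauss curvature
and optimal transport of Lebesgue measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pogorelov, and later Chou and Wang, studied the problem of finding a complete
noncompact convex hypersurface whose Gauss curvature is a given function of the
normal on a given domain of the sphere. Their existence theorems require
pointwise bounds on the curvature near the boundary of the domain. Our first aim
is to give a necessary and sufficient condition for solvability, for every
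strictly convex domain and for arbitrary measures as data: the prescribed area
must be infinite near each boundary point. Our second aim is to interpret this
result as a theorem on optimal transport of the Lebesgue measure of the whole
space. The proof uses Kantorovich potentials of finite parts of the measure as
barriers.
\end{abstract}

\section{Introduction}\label{intro}

Minkowski's theorem describes all area measures of closed convex hypersurfaces.
The corresponding question for complete noncompact hypersurfaces goes back to
Aleksandrov's work on unbounded polyhedra \cite{Al} and to Pogorelov \cite{Pog}.
In the form given to it by Chou and Wang \cite{CW}, it asks which positive
functions on an open convex subset of the sphere are Gauss curvatures of complete
convex hypersurfaces having that subset as spherical image. We answer this
question for all strictly convex subsets.

To state the problem we fix some terms. Throughout, $n\geq2$. A {\it complete
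convex hypersurface} $F$ is the boundary of a closed convex proper subset of
$\R^{n+1}$ with interior points. For $X\in F$ let $N_F(X)\subset\Sn$ be the set of
outward unit normals at $X$. The {\it spherical image} of $F$ is $N_F(F)$, and its
{\it area measure} is
\[
S_F(\beta)={\cal H}^n\{X\in F~|~N_F(X)\cap\beta\neq\emptyset\},
\]
where $\beta\subset\Sn$ is a Borel set. If $F$ is smooth and has Gauss curvature
$\kappa(N)>0$ at the point with normal $N$, then $dS_F=d\sigma/\kappa$, where
$\sigma$ is the Lebesgue measure on $\Sn$. A {\it strictly convex domain} is a
nonempty open convex set $\omega\subset\Sn$ whose closure lies in an open
hemisphere and whose boundary contains no arc of a great circle. A Radon measure
on $\omega$ is finite on compact subsets of $\omega$, but may have infinite total
mass.

The {\it Minkowski problem} considered here is to decide for which Radon measures
$m$ on $\omega$ there is a complete convex hypersurface $F$ with
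\begin{equation}\label{problem}
N_F(F)=\omega,\qquad S_F=m.
\end{equation}

\begin{theorem}\label{main}
Let $\omega\subset\Sn$ be a strictly convex domain and $m$ a Radon measure on
$\omega$. The problem (\ref{problem}) has a solution if and only if
\begin{equation}\label{cond}
m(\omega\cap U)=\infty\quad\mbox{for every open set $U\subset\Sn$ that meets
$\partial\omega$.}
\end{equation}
\end{theorem}

For smooth data the solution is smooth, so the classical problem has the same
answer.

\begin{theorem}\label{smooth}
Let $\omega$ be a strictly convex domain and let
$\kappa\in C^{k,\alpha}_{loc}(\omega)$ be positive, $k\geq0$, $0<\alpha<1$. There
is a complete convex hypersurface of class $C^{k+2,\alpha}_{loc}$, whose Gauss map
is a diffeomorphism onto $\omega$ and whose Gauss curvature at the normal $N$ is
$\kappa(N)$, if and only if $\int_{\omega\cap U}d\sigma/\kappa=\infty$ for every
open set $U$ that meets $\partial\omega$.
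\end{theor\end{theorem}

The closest earlier results known to us are those of Pogorelov \cite{Pog} and
Chou and Wang \cite{CW}; see also Huang and Liu \cite{HL} for an $L_p$ version.
For domains inside a hemisphere, Chou and Wang assume that $\omega$ is smooth and
uniformly convex, and that $1/\kappa$ lies between two functions of the distance
to $\partial\omega$ which satisfy integral conditions. These bounds supply
subsolutions and supersolutions for a boundary value problem, in which the support
function is either continuous up to $\partial\omega$ or tends to $+\infty$ there.
Under (\ref{cond}) alone no such bounds exist. The measure may be atomic, it may
grow arbitrarily fast near some boundary points and arbitrarily slowly near
others, and both kinds of points may be dense. We therefore do not prescribe
boundary values. They are among the unknowns.

A related line of work, begun by Schneider \cite{Sch18,Sch21} and continued, among
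others, by Semenov and Zhao \cite{SZ} and by Ai, Ye and Zhu \cite{AYZ}, concerns
convex sets contained in their recession cone. There the area measure is
prescribed on the open set $\omega$, normals in $\partial\omega$ are allowed, and
the growth of the measure is restricted. Our hypersurfaces need not lie in a
translate of their recession cone, and Theorem \ref{main} does not describe the
area measures in Schneider's class. Nor do we treat domains whose boundary has
flat pieces, such as a hemisphere. An example in section \ref{flat} shows that an
additional obstruction appears for such domains.

We share the transport viewpoint of Oliker's solution \cite{Ol} of Aleksandrov's problem on the
integral Gauss curvature. Oliker observed that the radial and support functions of
a closed convex hypersurface are related by a Legendre-like transform, that their
logarithms are the Kantorovich potentials of a transport problem, and that the
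Gauss map is the optimal map. A similar duality holds here, with vertical instead of radial
projection. The cost is then bilinear, as in the work of Brenier \cite{Br} and
McCann \cite{Mc}. In the present problem both measures have infinite mass, so there
is no dual functional to minimize. We minimize the functional for a finite part of
$m$ lying close to one boundary point. The minimizer is a barrier which prevents
normals from reaching the boundary near that point, and it is available however
thinly $m$ is spread.

The remaining mass could destroy these barriers by pushing the support function
down. To prevent this we raise the boundary values on small caps, on an infinite
sequence of scales, by amounts found with Brouwer's theorem. (Choosing boundary
data by a topological argument, in order to keep approximate solutions bounded, is
an idea used by Chou and Wang \cite{CW2} for entire solutions.) At each boundary
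point one of two things then happens. Either the support function is raised by a
fixed amount on infinitely many scales and becomes infinite, or a barrier
survives. In both cases the point is not a normal.

The paper has four more sections. Section \ref{var} restates the problem in terms
of a pair of conjugate functions, proves that (\ref{cond}) is necessary, and
constructs the barriers. Section \ref{compact} solves an auxiliary problem for
compactly supported measures. Section \ref{general} passes to the limit and
completes the proofs of Theorems \ref{main} and \ref{smooth}. Section
\ref{transport} contains the transport form of the result and the example just
mentioned.

\section{A transport formulation of the Minkowski problem}\label{var}

Choose coordinates so that $\overline\omega$ lies in the open lower hemisphere,
and parametrize this hemisphere by
\[
N(x)=\frac{(x,-1)}{\sqrt{1+|x|^2}},\qquad x\in\R^n.
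\]
Then $\Om=N^{-1}(\omega)$ is a bounded, open, strictly convex subset of $\R^n$. We
replace $m$ by the Radon measure
\[
\mu(E)=\int_{N(E)}|N_{n+1}|\,dm,\qquad E\subset\Om.
\]
Let $\Sigma$ be the set of $p\in\partial\Om$ such that
$\mu(\Om\cap B(p,r))=\infty$ for all $r>0$. Here $B(p,r)$ is the open ball. The set
$\Sigma$ is compact, and (\ref{cond}) says that $\Sigma=\partial\Om$.

A convex function $u:\Om\to\R$ is always extended by
$u(p)=\liminf_{x\to p}u(x)\in(-\infty,\infty]$ for $p\in\partial\Om$, and by
$+\infty$ outside $\Ob$. The extension is convex and lower semicontinuous. Its
Legendre transform
\begin{equation}\label{legendre}
v(y)=\max_{x\in\Ob}\,[x\cdot y-u(x)],\qquad y\in\R^n,
\end{equation}
is convex and Lipschitz. The relations $x\in\partial v(y)$ and $y\in\partial u(x)$
are equivalent, and they mean that the maximum in (\ref{legendre}) is attained at
$x$. The Monge--Amp\`ere measure of $u$ is $M_u(E)=|\partial u(E)|$, where
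$|\cdot|$ denotes Lebesgue measure.

\begin{proposition}\label{equiv}
The problem (\ref{problem}) has a solution if and only if there is a convex
function $u:\Om\to\R$ with
\begin{equation}\label{MA}
M_u=\mu~\mbox{ in }\Om,\qquad\partial u(p)=\emptyset~\mbox{ for all }
p\in\partial\Om.
\end{equation}
The solution is then the graph of $v$.
\end{proposition}

\begin{proof}
If $N_F(F)=\omega$, the convex set bounded by $F$ is an intersection of
half-spaces with normals in $\omega$. It is therefore the epigraph of a Lipschitz
convex function $v$, whose Legendre transform $u$ is finite on $\Om$ and infinite
outside $\Ob$. So it suffices to consider graphs of functions of the form
(\ref{legendre}).

The normals of such a graph $F$ at $(y,v(y))$ are the vectors $N(x)$ with
$x\in\partial v(y)$. Since $u$ has a subgradient at every point of $\Om$, we have
$N_F(F)=\omega$ exactly when it has none on $\partial\Om$. Finally, for a Borel set
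$E\subset\Om$,
\[
S_F(N(E))=\int_{\partial u(E)}\sqrt{1+|\nabla v|^2}\,dy
=\int_E\sqrt{1+|x|^2}\,dM_u. \qedhere
\]
\end{proof}

For a unit vector $e$ and $h>0$ put
\[
\ell_e(x)=\max_{z\in\Ob}z\cdot e-x\cdot e,\qquad
C(e,h)=\{x\in\Ob~|~\ell_e(x)\leq h\},\qquad
d(h)=\sup_e\diam C(e,h).
\]
The sets $C(e,h)$ are the {\it caps} of $\Om$. Strict convexity means that each
supporting hyperplane meets $\Ob$ in one point. By compactness it follows that
\begin{equation}\label{d}
d(h)\to0\quad\mbox{as }h\to0.
\end{equation}
For $x\in\Ob$ we have $\dist(x,\partial\Om)=\min_e\ell_e(x)$. The sets
\[
A(h)=\{x\in\Ob~|~\dist(x,\partial\Om)\geq h\}
\]
are compact and convex, and they exhaust $\Om$ as $h\to0$.

\begin{proposition}\label{necessary}
Let $v$ be a convex function on $\R^n$ with $\partial v(\R^n)\subset\Ob$. If
$\ell_e(x_0)<h$ for some subgradient $x_0$ of $v$, then the set of $y$ with
$\partial v(y)\subset C(e,h)$ has infinite Lebesgue measure. Consequently, if
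(\ref{MA}) has a solution, then $\Sigma=\partial\Om$.
\end{proposition}

\begin{proof}
Let $x_0\in\partial v(y_0)$ and $x\in\partial v(y_0+t\xi)$, where $t>0$ and
$|\xi|=1$. Monotonicity of $\partial v$ gives $(x-x_0)\cdot\xi\geq0$. Hence
\[
\ell_e(x)\leq\ell_e(x_0)+|\xi-e|\diam\Om<h
\]
if $\xi$ is close to $e$. So the set in question contains an open cone with vertex
$y_0$.

If $u$ solves (\ref{MA}), then $\partial v(\R^n)=\Om$, and we obtain
$\mu(\Om\cap C(e,h))=\infty$ for every cap. By (\ref{d}), each boundary point lies
in caps of arbitrarily small diameter.
\end{proof}

We use the following standard facts; see \cite{Gu}, Chapter 1, or \cite{Fi},
Chapter 2. All functions in them are convex.
\begin{itemize}
\item[(A)] {\it Comparison.} If $u,w$ are continuous on a compact convex set $Q$,
$M_u\geq M_w$ in its interior, and $u\leq w$ on $\partial Q$, then $u\leq w$ in
$Q$.
\item[(B)] {\it Dirichlet problem.} Since $\Om$ is strictly convex, for each finite
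Borel measure $\nu$ on $\Om$ and each $\varphi\in C(\partial\Om)$ there is a unique
$u\in C(\Ob)$ with $M_u=\nu$ in $\Om$ and $u=\varphi$ on $\partial\Om$. By (A), $u$
depends continuously on $\varphi$ in the uniform norm.
\item[(C)] We have $M_{u+w}\geq M_u$. If $u_K\to u$ locally uniformly in $\Om$,
then $M_{u_K}\to M_u$ when tested against continuous functions with compact
support in $\Om$.
\end{itemize}

Upper bounds for convex functions will come from the next observation. We say that
$X\subset\Ob$ is {\it $\rho$-dense at the boundary} if every point of
$\partial\Om$ is within distance $\rho$ of a point of $X$.

\begin{proposition}\label{hull}
Let $X$ be $\rho$-dense at the boundary. Let $b>\rho$, $x\in A(b)$ and
$\ell_e(x)\leq h-b$. Then $x$ is a convex combination of points of $X$ which lie
within distance $\rho$ of $C(e,h)$.
\end{proposition}

\begin{proof}
The closed ball with center $x$ and radius $b$ lies in $C(e,h)$. Since $n\geq2$,
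each point of this cap lies on a chord of $\Ob$ orthogonal to $e$, and the ends of
the chord belong to $C(e,h)\cap\partial\Om$. So for each unit vector $\xi$ there is
$z\in C(e,h)\cap\partial\Om$ with $z\cdot\xi\geq x\cdot\xi+b$. A point $x'\in X$
with $|x'-z|\leq\rho$ satisfies $x'\cdot\xi>x\cdot\xi$. The assertion follows from
the separation theorem.
\end{proof}

We now construct the barriers. The assumption of infinite mass is used only here.

\begin{proposition}\label{barrier}
Let $q\in\Sigma$ and $\Lambda,r>0$. There are a compact set
$E\subset\Om\cap B(q,r)$ and a convex function $w$ on $\R^n$, with Lipschitz
constant at most $\Lambda$, such that
\begin{itemize}
\item[{\em(a)}] $M_w\leq\mu$ in $\Om$;
\item[{\em(b)}] $\big|\,w(x)-\Lambda|x-q|\,\big|\leq\Lambda r$ for all $x$;
\item[{\em(c)}] for all $p\in\partial\Om$ and all $y$ with $|y|\leq\Lambda/2$,
\[
\min_{x\in E}\,[w(x)-x\cdot y]\leq
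w(p)-p\cdot y-\frac\Lambda2\dist(E,\partial\Om).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $D$ be the closed ball of radius $\Lambda$ centered at the origin. Since
$q\in\Sigma$, there is a compact convex set $E\subset\Om\cap B(q,r)$ with
$\mu(E)\geq|D|$. Let $\nu\leq\mu$ be the multiple of $\mu|_E$ of total mass $|D|$.
Consider the functional
\begin{equation}\label{dual}
{\cal Q}[w,\psi]=\int_Ew\,d\nu+\int_D\psi\,dy
\end{equation}
on pairs of continuous functions with $w(x)+\psi(y)\geq x\cdot y$ on $E\times D$.
By Kantorovich duality and Brenier's theorem (\cite{Br}; \cite{Vi}, Chapter 2), it
has a minimizing pair in which $\psi$ is convex and $\nabla\psi$ pushes the
Lebesgue measure on $D$ forward to $\nu$. We may assume that $\psi(0)=0$, and we
define $w$ on all of $\R^n$ by
\[
w(x)=\max_{y\in D}\,[x\cdot y-\psi(y)].
\]
This function is convex and $\Lambda$-Lipschitz. For almost every $y\in D$, the
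relation $y\in\partial w(x)$ is equivalent to $x=\nabla\psi(y)$. Thus $M_w=\nu$,
which gives (a).

Since $\nabla\psi\in E$ almost everywhere and $E$ is compact and convex,
\begin{equation}\label{psi}
\psi(y')-\psi(y)\leq\max_{x\in E}x\cdot(y'-y),\qquad y,y'\in D,
\end{equation}
and $\partial\psi(y)\subset E$ at interior points of $D$. In particular
$|\psi(y)-q\cdot y|\leq r|y|$, which gives (b).

Let $|y|\leq\Lambda/2$. The left side of (c) equals $-\psi(y)$, the minimum being
attained on $\partial\psi(y)$. Choose a unit vector $\xi$ with
$(p-x)\cdot\xi\geq\dist(p,E)$ for all $x\in E$, and put $y'=y+\Lambda\xi/2\in D$.
By (\ref{psi}),
\[
w(p)\geq p\cdot y'-\psi(y')\geq p\cdot y-\psi(y)+\frac\Lambda2\dist(p,E).
\]
This proves (c).
\end{proof}

\section{A solution for compactly supported measures}\label{compact}

In this section and the next, $\mu$ is any Radon measure on $\Om$. We construct
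Lipschitz functions $f_1,f_2,\ldots$ on $\Ob$, which will serve as lower bounds for
the solution in thinner and thinner boundary layers. The function $f_k$ depends
continuously, in the uniform norm, on finitely many parameters
\[
s_{lj}\in[0,T_l],\qquad l<k,\quad 1\leq j\leq J_l.
\]
Its supremum norm and Lipschitz constant are bounded independently of these
parameters. {\it All the constants, caps and barriers chosen below are independent
of the parameters.}

Stage $k$ begins with $f_k$ and with numbers $h_k,\eta_k>0$ such that
$d(3h_k)\leq\eta_k$. We write
\[
A_k=A(h_k),\qquad S_k=\{x\in\Ob~|~\dist(x,\partial\Om)\leq h_k\},\qquad
\mu_k=\mu|_{A_k}.
\]
To start, take $f_1=0$, $\eta_1=1$, and $h_1$ so small that $d(3h_1)\leq1$ and
$A_1$ has interior points. Each stage has three steps.

\medskip
{\it Step 1: a bounded lift.} Choose unit vectors $e_{kj}$, $1\leq j\leq J_k$, so
that the caps $C_{kj}=C(e_{kj},2h_k)$ cover $S_k$. Put $C'_{kj}=C(e_{kj},3h_k)$ and
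\[
g_{kj}=\Big(3-\frac{\ell_{e_{kj}}}{h_k}\Big)^+,\qquad
G_{kj}=\min\Big\{1,\Big(2-\frac{\dist(\cdot,C'_{kj})}{\eta_k}\Big)^+\Big\}.
\]
The function $g_{kj}$ is convex, is at least $1$ on $C_{kj}$, and vanishes on
$\Ob\setminus C'_{kj}$. For new parameters $s_{kj}\geq0$ define
\[
\tau_k=\max_j\,\min\{s_{kj},1\}\,G_{kj},\qquad \ft_k=f_k+\tau_k.
\]
Fix $L_k\geq1$ which bounds the supremum norms and Lipschitz constants of $f_k$ and
$\ft_k$ for all values of the parameters. No upper bound on $s_{kj}$ is needed for
this.

\medskip
{\it Step 2: the barriers.} By (\ref{d}) we can choose $a_k\in(0,1]$ with
$a_k\leq\eta_k/4$ and $d(a_k)\leq\eta_k/4$. Put
\[
\Lambda_k=\max\{10L_k/a_k,\;2k\},\qquad r_k=\frac1{12\Lambda_k}.
\]
Choose finitely many points $q_{ki}\in\Sigma$ so that every point of $\Sigma$ is
within distance $r_k$ of one of them. Let $E_{ki}$ and $w_{ki}$ be given by
Proposition \ref{barrier} for $q_{ki}$, $\Lambda_k$ and $r_k$. Define
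\[
W_{ki}=\ft_k(q_{ki})-\tfrac14+w_{ki},\qquad
P_k=\min\{\ft_k,\;\min_iW_{ki}\},\qquad
\gamma_k=\frac{\Lambda_k}2\min_i\dist(E_{ki},\partial\Om).
\]
If $\Sigma$ is empty, put $P_k=\ft_k$ and $\gamma_k=1$.

Since $\Lambda_k\geq2L_k$ and $\Lambda_kr_k=1/12$, property (b) gives
\begin{equation}\label{W}
W_{ki}(x)\geq\ft_k(x)-\tfrac12+\tfrac12\Lambda_k|x-q_{ki}|,\qquad x\in\Ob.
\end{equation}
If $|p-q_{ki}|\leq r_k$, it also gives
$W_{ki}(p)\leq\ft_k(p)-\frac14+3\Lambda_kr_k=\ft_k(p)$. Therefore
\begin{equation}\label{P}
\ft_k-\tfrac12\leq P_k\leq\ft_k~\mbox{ on }\Ob,\qquad
P_k=\min_iW_{ki}~\mbox{ on }\Sigma.
\end{equation}

\medskip
{\it Step 3: the next scale and a large lift.} Choose $b_k\in(0,a_k/2]$ so small
that all the sets $E_{ki}$ lie in $A(b_k)$ and
\begin{equation}\label{b}
d(2b_k)+b_k\leq\min\Big\{\frac{\eta_k}4,\;\frac{\gamma_k}{2\Lambda_k}\Big\}.
\end{equation}
Put $\eta_{k+1}=b_k/10$. In particular $\eta_{k+1}\leq\eta_k/5$. Choose
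$h_{k+1}\in(0,h_k/2]$ with $d(3h_{k+1})\leq\eta_{k+1}$. Let $z_k\leq0$ be the
solution in (B) for the measure $\mu_{k+1}$ and zero boundary values. Finally, put
\[
T_k=2L_k+3+\max|z_k|,
\]
restrict $s_{kj}$ to $[0,T_k]$, and define
\begin{equation}\label{f}
f_{k+1}=P_k+\sum_j(s_{kj}-1)^+g_{kj}.
\end{equation}
This completes stage $k$.

\medskip
The order of these choices matters. The size $T_k$ of the large lift depends on the
mass of $A_{k+1}$, and so is known only after the barriers have been fixed. The
barriers cannot be adapted to it. The bounded lift makes up for this: wherever the
large lift acts, a whole neighborhood has already been raised by $1$.

\begin{proposition}\label{props}
For all values of the parameters the following hold.
\begin{itemize}
\item[{\em(a)}] $f_{k+1}\geq f_k+\tau_k-\frac12$ on $\Ob$.
\item[{\em(b)}] If $\dist(x,C_{kj})\geq3\eta_k$ for every $j$ with $s_{kj}>0$, then
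$f_{k+1}(x)\leq f_k(x)$.
\item[{\em(c)}] If $p\in\partial\Om$ and $\tau_k(p)<1$, then $f_{k+1}=P_k$ on
$\Ob\cap B(p,\eta_k)$.
\end{itemize}
\end{proposition}

\begin{proof}
Statement (a) follows from (\ref{P}) and (\ref{f}).

In (b), since $\diam C'_{kj}\leq\eta_k$, we have $\dist(x,C'_{kj})\geq2\eta_k$
whenever $s_{kj}>0$. For these $j$, $G_{kj}(x)=g_{kj}(x)=0$. Hence
$f_{k+1}(x)=P_k(x)\leq\ft_k(x)=f_k(x)$.

In (c), every $j$ with $s_{kj}>1$ has $G_{kj}(p)<1$, that is,
$\dist(p,C'_{kj})>\eta_k$. So the sum in (\ref{f}) vanishes on
$\Ob\cap B(p,\eta_k)$.
\end{proof}

\begin{theorem}\label{truncated}
For each $K\geq1$ there are values of the parameters $s_{kj}$, $k\leq K$, and a
convex function $u_K\in C(\Ob)$ with $M_{u_K}=\mu_{K+1}$ in $\Om$, such that for
every $k\leq K$
\begin{itemize}
\item[{\em(i)}] $u_K\geq f_k$ on $S_k$;
\item[{\em(ii)}] the set $\{x\in\Ob~|~u_K(x)\leq f_k(x)\}$ is $5\eta_k$-dense at
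the boundary.
\end{itemize}
\end{theorem}

\begin{proof}
For $s$ in the box $\prod_{k\leq K}[0,T_k]^{J_k}$, let $u^s$ be the solution in (B)
for the measure $\mu_{K+1}$ and the boundary values $f_{K+1}$. The numbers
\[
c_{kj}(s)=\min_{C_{kj}}\,(u^s-f_k)
\]
depend continuously on $s$. By Brouwer's theorem the map
\[
s_{kj}\longmapsto\min\{T_k,\;(s_{kj}-c_{kj}(s))^+\}
\]
of the box into itself has a fixed point. Fix such an $s$ and put $u_K=u^s$. Then
\begin{equation}\label{compl}
s_{kj}<T_k~\Longrightarrow~c_{kj}\geq0,\qquad
s_{kj}>0~\Longrightarrow~c_{kj}\leq0.
\end{equation}

We show, by downward induction on $k$, that $s_{kj}<T_k$ for all $j$. By
(\ref{compl}) this gives (i) for the same $k$, because the caps $C_{kj}$ cover
$S_k$. Suppose that $s_{kj}=T_k$ for some $j$, and consider the convex function
\[
\varphi=(T_k-1)g_{kj}-L_k-1+z_k.
\]
By (C), $M_\varphi\geq\mu_{k+1}$. By (\ref{P}) and (\ref{f}),
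$\varphi\leq f_{k+1}$ on $\Ob$. We claim that $u_K\geq\varphi$ on $\Ob$. If $k=K$,
this follows from (A) applied on $\Ob$. If $k<K$, the induction hypothesis gives
$u_K\geq f_{k+1}\geq\varphi$ on $S_{k+1}$, which contains $\partial A_{k+1}$. In the
interior of $A_{k+1}$ we have $M_\varphi\geq\mu=M_{u_K}$, so the claim follows from
(A) applied on $A_{k+1}$. On $C_{kj}$ we now obtain
\[
u_K\geq T_k-L_k-2-\max|z_k|=L_k+1>f_k.
\]
Thus $c_{kj}>0$, contrary to (\ref{compl}). This proves (i).

To prove (ii), fix $k\leq K$ and $z\in\partial\Om$. Call an index $l$ with
$k\leq l\leq K$ {\it active} if $s_{lj}>0$ and $\dist(z,C_{lj})\leq4\eta_l$ for
some $j$. If no index is active, Proposition \ref{props}(b) gives
\[
u_K(z)=f_{K+1}(z)\leq f_k(z),
\]
and the point $z$ itself will do.

Otherwise let $l$ be the smallest active index, and $j$ a corresponding cap. By
(\ref{compl}) there is $x\in C_{lj}$ with $u_K(x)\leq f_l(x)$. It satisfies
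$|x-z|\leq5\eta_l\leq5\eta_k$. If $k\leq l'<l$ and $s_{l'j'}>0$, then, as $l'$ is
not active,
\[
\dist(x,C_{l'j'})\geq4\eta_{l'}-5\eta_l\geq3\eta_{l'}.
\]
Proposition \ref{props}(b) now gives $f_l(x)\leq f_k(x)$. Hence
$u_K(x)\leq f_k(x)$.
\end{proof}

\section{The general case}\label{general}

\begin{theorem}\label{analytic}
Let $\Om\subset\R^n$ be bounded, open and strictly convex, and let $\mu$ be a Radon
measure on $\Om$. There is a convex function $u:\Om\to\R$ such that $M_u=\mu$ in
$\Om$ and $\partial u(p)=\emptyset$ for every $p\in\Sigma$.
\end{theorem}

\begin{proof}
We first pass to the limit in Theorem \ref{truncated}. By (i), $u_K\geq0$ on $S_1$.
By (A), in $A_1$ the function $u_K$ is at least the solution in (B) for $\mu_1$ and
zero boundary values. So the functions $u_K$ have a common lower bound. By (ii) and
Proposition \ref{hull}, applied with $h$ so large that the cap is all of $\Ob$,
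\[
u_K\leq L_k\quad\mbox{on }A(6\eta_k),\qquad K\geq k.
\]
These sets exhaust $\Om$. Hence, along a subsequence, $u_K$ converges locally
uniformly in $\Om$ to a convex function $u$, and $M_u=\mu$ by (C).

Passing to a further subsequence, we may assume that each parameter $s_{kj}$
converges. From now on $f_k$, $\ft_k$, $\tau_k$, $W_{ki}$ and $P_k$ refer to the
limiting parameters. They are uniform limits of the corresponding functions for
finite $K$. We claim that for every $k$
\begin{gather}
u\geq f_k\quad\mbox{on }\partial\Om,\label{lower}\\
X_k=\{x\in\Ob~|~u(x)\leq f_k(x)\}\quad
\mbox{is $5\eta_k$-dense at the boundary.}\label{upper}
\end{gather}
Indeed, (i) passes to the limit on $S_k\cap\Om$, and then extends to $\partial\Om$
by the definition of the boundary values of $u$. For (\ref{upper}) it suffices, by
(ii) and compactness, to show that $u(x)\leq\liminf u_K(x_K)$ whenever $x_K\to x$
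in $\Ob$. Fix $x_0\in\Om$ and $0<t<1$. The points $(1-t)x_K+tx_0$ stay in a compact
subset of $\Om$, so convexity gives
\[
u((1-t)x+tx_0)\leq(1-t)\liminf u_K(x_K)+tu(x_0).
\]
Now let $t\to0$ and use lower semicontinuity.

\medskip
Suppose that $y\in\partial u(p)$ for some $p\in\Sigma$. Then $u(p)<\infty$ and
\begin{equation}\label{support}
u(x)-x\cdot y\geq u(p)-p\cdot y,\qquad x\in\Ob.
\end{equation}
If $\tau_k(p)=1$ for all large $k$, then $f_k(p)\to\infty$ by Proposition
\ref{props}(a), and this contradicts (\ref{lower}). So we can fix $k\geq|y|$ with
$\tau_k(p)<1$. By Proposition \ref{props}(c),
\begin{equation}\label{tame}
f_{k+1}=P_k\quad\mbox{on }\Ob\cap B(p,\eta_k).
\end{equation}
By (\ref{P}) there is an index $i$ with $W_{ki}(p)=P_k(p)\leq\ft_k(p)$. We write
$q,E,W$ for $q_{ki},E_{ki},W_{ki}$, and drop the subscript $k$ from
$a,b,L,\Lambda,\eta,\gamma$. From (\ref{W}),
\[
|p-q|\leq1/\Lambda\leq\eta/4.
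\]
Choose a unit vector $e$ with $\ell_e(q)=0$, and put
\[
Q=\{x\in A(b)~|~\ell_e(x)\leq a/2\}.
\]
This is a compact convex subset of $\Om$. It contains $E$, since $r_k\leq a/2$. It
lies in the cap $C(e,a)$, which contains $q$ and has diameter at most $\eta/4$.
Thus all points of $C(e,a)$ are within distance $\eta/2$ of $p$.

We show that
\begin{equation}\label{compare}
u\leq W+\gamma/2\quad\mbox{on }\partial Q.
\end{equation}
By (\ref{upper}) the set $X_{k+1}$ is $b/2$-dense at the boundary. By (\ref{tame}),
\begin{equation}\label{anchors}
u\leq P_k\leq\min\{L,W\}\quad\mbox{on }X_{k+1}\cap B(p,\eta).
\end{equation}
A point $x\in\partial Q$ satisfies $\ell_e(x)=a/2$ or $\dist(x,\partial\Om)=b$.

In the first case apply Proposition \ref{hull} to the cap $C(e,a)$; this is
possible because $b\leq a/2$. It expresses $x$ as a convex combination of points of
$X_{k+1}$ within distance $\eta/2+b/2<\eta$ of $p$. Hence $u(x)\leq L$ by
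(\ref{anchors}). On the other hand $|x-q|\geq a/2$, and (\ref{W}) gives
\[
W(x)\geq-L-\tfrac12+\tfrac14\Lambda a\geq\tfrac32L-\tfrac12\geq L.
\]
So $u(x)\leq W(x)$.

In the second case choose $e'$ with $\ell_{e'}(x)=b$, and apply Proposition
\ref{hull} to the cap $C(e',2b)$. It expresses $x$ as a convex combination of
points $x'\in X_{k+1}$ with $|x'-x|\leq d(2b)+b$. By (\ref{b}) these points lie in
$B(p,\eta)$. By (\ref{anchors}) and (\ref{b}),
\[
u(x')\leq W(x')\leq W(x)+\Lambda\,(d(2b)+b)\leq W(x)+\gamma/2.
\]
Convexity of $u$ gives the same bound for $u(x)$. This proves (\ref{compare}).

Since $M_u=\mu\geq M_W$ in $\Om$, by (A) the inequality (\ref{compare}) holds
throughout $Q$, and in particular on $E$. Also $|y|\leq k\leq\Lambda/2$. Using
Proposition \ref{barrier}(c), then (\ref{tame}), and then (\ref{lower}), we find
\begin{align*}
\min_{x\in E}\,[u(x)-x\cdot y]
&\leq\min_{x\in E}\,[W(x)-x\cdot y]+\gamma/2\\
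&\leq W(p)-p\cdot y-\gamma/2\\
&=f_{k+1}(p)-p\cdot y-\gamma/2\\
&\leq u(p)-p\cdot y-\gamma/2.
\end{align*}
This contradicts (\ref{support}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{equiv} the problem is equivalent to (\ref{MA}). The condition
$\Sigma=\partial\Om$ is necessary by Proposition \ref{necessary}, and sufficient by
Theorem \ref{analytic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Necessity is contained in Theorem \ref{main}. For sufficiency take
$dm=d\sigma/\kappa$. Then $\mu$ has the positive density
\[
\frac{1}{(1+|x|^2)^{(n+2)/2}\,\kappa(N(x))}\in C^{k,\alpha}_{loc}(\Om).
\]
Let $u$ solve (\ref{MA}). For each $y$, the set $\partial v(y)$ on which $u$
touches its supporting plane of slope $y$ is a compact convex subset of $\Om$. So
it has an extreme point in $\Om$.

We now use two theorems of Caffarelli \cite{Ca1,Ca2}; see also \cite{Fi}, Chapter
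4. First, if $M_u$ has a density locally bounded between positive constants, then a
contact set with an interior extreme point is a single point. Thus $u$ is strictly
convex. Second, a strictly convex solution with a positive $C^\alpha_{loc}$ density
is of class $C^{2,\alpha}_{loc}$. By Schauder estimates,
$u\in C^{k+2,\alpha}_{loc}$, and its Hessian is positive definite.

It follows that $\nabla u$ is a diffeomorphism of $\Om$ onto $\R^n$ with inverse
$\nabla v$, and that $v\in C^{k+2,\alpha}_{loc}$. The Gauss curvature of the graph
of $v$ is
\[
\frac{\det D^2v}{(1+|\nabla v|^2)^{(n+2)/2}}=\kappa(N(\nabla v)). \qedhere
\]
\end{proof}

\section{The Minkowski problem and optimal transport on $\R^n$}\label{transport}

\subsection{Connection with the problem of Monge}

Brenier's theorem provides a monotone map from a finite absolutely continuous
measure to any measure of the same mass. When the source is the Lebesgue measure of
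the whole space, equality of the total masses is no longer enough. The next theorem
gives the condition that replaces it.

\begin{theorem}\label{monge}
Let $\Om\subset\R^n$ be bounded, open and strictly convex. Let $\mu$ be a Radon
measure on $\Om$ such that the closed convex hull of its support is $\Ob$. There is
a convex function $v$ on $\R^n$ whose gradient pushes the Lebesgue measure forward
to $\mu$ if and only if $\mu$ is infinite near every point of $\partial\Om$.

In that case, for every bounded Borel set $D\subset\R^n$, the map $\nabla v$
maximizes $\int_Dy\cdot\theta(y)\,dy$ among all maps $\theta$ which push the
Lebesgue measure on $D$ forward to the same measure as $\nabla v$ does. The
maximizer is unique almost everywhere.
\end{theorem}

\begin{proof}
If $\Sigma=\partial\Om$, take $u$ from Theorem \ref{analytic} and define $v$ by
(\ref{legendre}). Then $\partial v(\R^n)=\Om$, and
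$|\{\nabla v\in E\}|=M_u(E)=\mu(E)$ for Borel sets $E\subset\Om$.

Conversely, suppose that $v$ exists. Then $\partial v(\R^n)\subset\Ob$. By the
assumption on the support, each set $\Om\cap\{\ell_e<h\}$ has positive measure
$\mu$, and so contains a gradient of $v$. Proposition \ref{necessary} and (\ref{d})
give $\Sigma=\partial\Om$.

For the last statement let $u$ be the Legendre transform of $v$. The function
$u(\nabla v(y))=y\cdot\nabla v(y)-v(y)$ is bounded on $D$, and
\[
\int_Dy\cdot\theta\,dy\leq\int_Dv\,dy+\int_Du(\theta)\,dy
=\int_Dv\,dy+\int_Du(\nabla v)\,dy=\int_Dy\cdot\nabla v\,dy.
\]
Equality forces $\theta(y)\in\partial v(y)$ for almost all $y\in D$.
\end{proof}

\subsection{Domains with flat boundary pieces}\label{flat}

The proof of Proposition \ref{necessary} shows, for any bounded convex $\Om$, that
(\ref{MA}) can be solved only if every cap has infinite mass. For strictly convex
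domains we have seen that this is also sufficient. For the square it is not.

\begin{proposition}\label{square}
Let $\Om=(-1,1)^2$ and $d\mu=\phi(x_1)\,dx_1dx_2$, where
$\phi(x_1)=(1-x_1^2)^{-2}$. Every cap of $\Om$ has infinite mass, but (\ref{MA})
has no solution.
\end{proposition}

\begin{proof}
Every cap contains a relative neighborhood of a vertex, and so has infinite mass.
Suppose that $u$ solves (\ref{MA}). As in the proof of Theorem \ref{smooth}, $u$ is
smooth and has positive definite Hessian. For $|x_1|<1$ and $t\in\R$ put
\[
\zeta(x_1,t)=\max_{|x_2|\leq1}\,[tx_2-u(x_1,x_2)].
\]
The function $-\zeta(\cdot,t)$ is convex, so it has a subgradient $y_1$ at $x_1$.
If the maximum is attained at $x_2$, then $(y_1,t)\in\partial u(x_1,x_2)$, and
(\ref{MA}) gives $|x_2|<1$. Hence $\zeta$ is smooth, and $t\mapsto\zeta_t=x_2$ is
an increasing diffeomorphism of $\R$ onto $(-1,1)$. Moreover
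\[
\zeta_{tt}=\frac1{u_{22}},\qquad
\zeta_{11}=-\frac{\det D^2u}{u_{22}}=-\phi\,\zeta_{tt}.
\]
Thus $Y=\zeta_{tt}$ is positive, $\int_\R Y\,dt=2$, and $Y_{11}+\phi Y_{tt}=0$.

For $\xi\neq0$ let $c_\xi(x_1)=\int_\R Y(x_1,t)\cos(\xi t)\,dt$. This function is
continuous, because $Y$ is continuous and positive and has constant integral in
$t$. Also $|c_\xi|\leq2$. Testing the equation for $Y$ against $\cos(\xi t)$, with
a cutoff in $t$, gives $c_\xi''=\xi^2\phi\,c_\xi$ in the sense of distributions,
and hence classically. Therefore $c_\xi^2$ is bounded and convex, and
$(c_\xi^2)''\geq2\xi^2\phi\,c_\xi^2$.

A bounded convex function on $(-1,1)$ has limits at both ends, and its second
derivative is integrable against $1-x_1^2$. Since $(1-x_1^2)\phi$ is not integrable
at either end, both limits of $c_\xi^2$ are zero. By convexity $c_\xi\equiv0$. But
$c_\xi(0)\to2$ as $\xi\to0$, a contradiction.
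\end{proof}

In this example the mass is finite near the interior points of two sides of the
square. We do not know whether (\ref{cond}) remains sufficient for all convex
domains $\omega$.

\end{document}
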